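\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand\cF{\mathcal F}
\newcommand\cE{\mathcal E}
\newcommand\bbR{\mathbb R}
\newcommand\bbB{\mathbb B}
\newcommand\bbD{\mathbb D}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\hL{\widehat L}
\newcommand\hm{\widehat m}
\newcommand\hA{\widehat A}
\newcommand\tM{\widetilde M}
\newcommand\Pv{P_{\mathrm v}}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Ch{Ch}
\DeclareMathOperator\CS{CS}
\DeclareMathOperator\Str{Str}
\DeclareMathOperator\str{str}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\tr{tr}
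\DeclareMathOperator\vol{vol}
\DeclareMathOperator\SO{SO}

\begin{document}
\title[Foliated boundaries with non-compact leaves]{An index theorem for foliated boundaries with non-compact leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary foliation on the boundary of a compact manifold, we determine when a perturbed Dirac-type operator of a product-type foliated boundary metric is Fredholm, and we express its index through an adiabatic eta invariant. For an arbitrary Riemannian foliation, we evaluate this expression in terms of a leafwise eta form and a rho invariant. This extends the index theorem of Rochon, which treats finite quotients of fibrations with compact fibres, and the adiabatic limit formula of Bismut and Cheeger. The rho invariant vanishes for several classes of foliations with dense leaves. An example shows that it is not, in general, a homotopy invariant of the leafwise operators.
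\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Consider a compact manifold $X$ whose boundary $M=\pa X$ carries a smooth foliation $\cF$ of codimension $q$. Choose a boundary defining function $x$, a complement $N$ to $T\cF$ in $TM$, and metrics $h$ on $N$ and $\kappa$ on $T\cF$. A product-type foliated boundary metric is a complete metric on the interior of $X$ given near $M$ by
\[
 g=\frac{dx^2}{x^4}+\frac{h}{x^2}+\kappa .
\]
The hypersurface $x=\ep$ inherits the metric $g_\ep=\ep^{-2}h+\kappa$. The index problem for a Dirac operator of $g$ is therefore tied to the behavior of the eta invariant of $g_\ep$ in the adiabatic limit $\ep\to0$.

When $\cF$ is a fibration, these are the metrics studied by Mazzeo and Melrose \cite{MM}. The adiabatic limit was computed by Bismut and Cheeger \cite{BC} and by Dai \cite{Dai}. Index formulas were obtained in \cite{Va,Mo,LMP}, and in \cite{AR} for perturbations that make the boundary family invertible.

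Rochon \cite{Ro} constructed a pseudodifferential calculus for foliations that become a fibration $\tM\to Y$ on a covering with group $\Gamma$. His index formula \cite[Theorem~8.4]{Ro} assumes in addition that $\Gamma$ is finite, that the leaves are compact and that $h$ is holonomy invariant. Goette \cite{Go} computed the adiabatic limit for all Riemannian foliations with compact leaves, allowing the leafwise operators to have a kernel bundle. Related results on foliated boundary metrics are in \cite{GR,Ze}. For Riemannian foliations with non-compact leaves, Kordyukov \cite{Ko} found the leading term, of order $\ep^{-q}$, in the adiabatic asymptotics of traces, and small eigenvalues were studied in \cite{AK}. Superconnections and eta forms for non-compact leaves or fibres appear in \cite{HL,Az,AGS}. We know of no earlier adiabatic limit formula for the eta invariant, or index formula for $g$, for Riemannian foliations with non-compact leaves.

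In this paper we assume neither that the leaves are compact nor that a resolving covering exists. For every foliation, Theorem~\ref{general} characterizes the Fredholm operators and writes their index in terms of the constant terms of three Laurent polynomials in $\ep$, one of which is the eta invariant. Our main result, Theorem~\ref{main}, concerns every foliation for which $h$ is holonomy invariant. The perturbed operator $\eth_Q$ is then Fredholm exactly when its leafwise boundary operator $P_0$ is invertible on $L^2(M)$, and in that case
\[
 \Ind(\eth_Q^+)=\int_X\hA(X,g)\Ch'(\cE)-\int_{M/\cF}\hA(N,h)\,\widehat\eta(P_0)+\frac\rho2 .
\]
The eta form lives on the holonomy covers of the leaves. As in \cite{Ro}, the term $\rho$ compares two eta invariants: that of $M$, and one computed after unwrapping the foliation. Since no global unwrapping need exist, we unwrap a tube around each leaf. When a resolving covering does exist, finite or not, $\rho$ is its Cheeger--Gromov invariant (Proposition~\ref{CG}).

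One would like to dispose of $\rho$, or to write it as a sum of leafwise terms as in \cite{Go}. We prove that $\rho=0$ when leaves return slowly to their starting points, and when the closure of $\Gamma$ acts freely on $Y$ (Theorem~\ref{vanish}). The second case requires no growth or Diophantine condition. It covers all transversally oriented Riemannian foliations of codimension one and Lie foliations modelled on compact groups. In the other direction, Proposition~\ref{example} exhibits a path of operators that are invertible on every holonomy cover, but along which the index jumps. Thus no term invariant under such homotopies can replace $\rho$.

Two questions are left open. We do not know whether $\rho$ vanishes for every Riemannian foliation without holonomy. For non-Riemannian foliations, we do not express the constant term of the eta invariant through an eta form.

The operators and their eta invariants are defined in \S\ref{s1}, and arbitrary foliations are treated in \S\ref{s2}. We construct the tubes in \S\ref{s3} and establish the necessary heat kernel estimates in \S\ref{s4}. The main theorem is proved in \S\ref{s5}. The rho invariant is studied in \S\ref{s6}, and \S\ref{s7} contains applications and the example.

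\section{Dirac-type operators near a foliated boundary}\label{s1}

We suppose that $X$ is oriented and even dimensional and that $M$ is connected. With $u=1/x$, the end of $X$ is $[u_0,\infty)\times M$ and $g=du^2+u^2h+\kappa$. Let $(e_i)$ and $(f_a)$ be local orthonormal frames of $(T\cF,\kappa)$ and $(N,h)$. We identify $(TM,g_\ep)$ with $(TM,g_1)$ by sending $\ep f_a$ to $f_a$.

Let $\cE=\cE^+\oplus\cE^-$ be a Hermitian Clifford module on $X$ with a unitary Clifford connection, Dirac operator $\eth$ and relative Chern character form $\Ch'(\cE)$; see \cite{BGV}. On the end, we assume that $\cE$, its Clifford action and its twisting connection are pulled back from $M$. Write $c_0=c(\pa_u)$ and $c_a=c(f_a)$. Brackets denote supercommutators, and $L^2$-norms on $M$ refer to $g_1$.

After conjugation by $u^{q/2}$, we have $\eth=c_0\pa_u+D_{1/u}$ on the end. Here $D_\ep$ is the Dirac operator of $g_\ep$ on $\cE|_M$; it is odd and anticommutes with $c_0$. Since $T\cF$ is integrable, the structure functions of the frame $(e_i,\ep f_a)$ are polynomials in $\ep$ of degree at most two. Hence
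\begin{equation}\label{expand}
 D_\ep=D_0+\ep D_1+\ep^2D_2,
\end{equation}
where $D_0$ differentiates only along the leaves, $D_1$ has order one, $D_2$ has order zero, and all three are symmetric.

\begin{definition}
A \textbf{perturbation} is a bounded, odd, self-adjoint operator $Q$ on $L^2(M;\cE)$ that anticommutes with $c_0$. Fix a smooth function $\psi(u)$ supported in the end and equal to $1$ for large $u$, and set
\[
 \eth_Q=\eth+\psi(u)Q,\qquad P_\ep=D_\ep+Q,\qquad A(u)=c_0P_{1/u}|_{\cE^+}.
\]
\end{definition}

The operator $\eth_Q$ is self-adjoint with the same domain as $\eth$, and $\eth_Q^+=c_0(\pa_u-A(u))$ for large $u$. The curvature of $g_\ep$ is bounded as $\ep\to0$, again by the form of the structure functions. The Lichnerowicz formula therefore gives
\begin{equation}\label{deriv}
 \|\ep D_1s\|\le C(\|P_\ep s\|+\|s\|),\qquad
 \|A'(u)s\|\le \frac Cu(\|A(u)s\|+\|s\|).
\end{equation}

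We define perturbed eta invariants following Melrose and Piazza \cite{MP}. For a family $B_t$ of operators or superconnections, put
\[
 \Xi(B_t)=\int_0^1e^{-sB_t^2}\,\frac{dB_t}{dt}\,e^{-(1-s)B_t^2}\,ds .
\]
Let $\chi(t)\in[0,1]$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. If $P_\ep$ is invertible, set
\begin{equation}\label{eta}
 \eta(\ep)=\frac1{\sqrt\pi}\int_0^\infty\Str\bigl(c_0\,\Xi(\bbD_t)\bigr)\,dt,
 \qquad \bbD_t=\sqrt t\,(D_\ep+\chi(t)Q).
\end{equation}
Convergence at $t=0$ follows from the local estimate of Bismut and Freed \cite[Theorem~2.4]{BF},
\begin{equation}\label{BF}
 \str\bigl(c_0D_\ep e^{-tD_\ep^2}\bigr)(m,m)=O(t^{1/2}).
\end{equation}
Let $A^0=c_0D_\ep|_{\cE^+}$, and let $\lambda_j(t)$ be the ordered eigenvalues of $A^0+\chi(t)c_0Q$. The integrand in \eqref{eta}, with its factor $\pi^{-1/2}$, equals $\sum_j\frac d{dt}\operatorname{erf}(\sqrt t\,\lambda_j(t))$. It follows that
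\begin{equation}\label{sf}
 \eta(\ep)=\eta(A^0)+\dim\ker A^0+2\operatorname{sf}\bigl(A^0,A(1/\ep)\bigr),
\end{equation}
where the spectral flow counts zero eigenvalues as positive. For $Q=0$ this is the usual eta invariant.

\section{An index formula for arbitrary foliations}\label{s2}

Let $\nabla^\ep$ be the Levi-Civita connection of $g_\ep$, extended to $\bbR\pa_u\oplus TM$ so that $\pa_u$ is parallel. The Levi-Civita connection of $g$ on the end is
\[
 du\,\pa_u+\nabla^{1/u}+\theta .
\]
The skew-symmetric one-form $\theta$ exchanges $\bbR\pa_u$ and $N$, with $\theta(f_a)\pa_u=f_a$ and $\theta(e_i)=0$. It does not depend on $u$. Put
\[
 I(\ep)=\int_{\{x\ge\ep\}}\hA(X,g)\Ch'(\cE).
\]
If the connection is modified, this integral changes by a Chern--Simons integral over $M$, computed along the segment joining the old and new boundary values. Let $\CS(\ep)$ be the change when the boundary value $\nabla^\ep+\theta$ is replaced by $\nabla^\ep$.

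\begin{theorem}\label{general}
For any foliation $\cF$ and any perturbation $Q$, the operator $\eth_Q$ is Fredholm if and only if there are $\mu,\ep_0>0$ such that
\begin{equation}\label{UI}
 \|P_\ep s\|\ge\mu\|s\|\qquad(0<\ep\le\ep_0,\ s\in C^\infty(M;\cE)).
\end{equation}
In that case, for all small $\ep$,
\begin{equation}\label{exact}
 \Ind(\eth_Q^+)=I(\ep)+\CS(\ep)-\frac{\eta(\ep)}2 .
\end{equation}
Each term on the right is a Laurent polynomial in $\ep$, so the formula remains true when each is replaced by its constant term.
\end{theorem}

\begin{proof}
Suppose that \eqref{UI} fails. There are then $u_n\to\infty$ and unit vectors $s_n$ with $A(u_n)s_n\to0$. By \eqref{expand} and \eqref{deriv}, $A(u)s_n\to0$ uniformly for $|u-u_n|\le\sqrt{u_n}$. If $0\ne\beta\in C_c^\infty(-1,1)$, the sections $u_n^{-1/4}\beta((u-u_n)/\sqrt{u_n})s_n$ have constant norm, converge weakly to zero, and have images tending to zero. So $\eth_Q$ is not Fredholm.

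Now assume \eqref{UI}. For a smooth $\phi:\bbR\to[u_1,\infty)$ with $0\le\phi'\le1$, consider $\Lambda_\phi=\pa_u-A(\phi(u))$ on $\bbR\times M$. If $u_1$ is large, integration by parts and \eqref{deriv} give
\[
 \|(\pm\pa_u-A(\phi))s\|^2=\|\pa_us\|^2+\|A(\phi)s\|^2\pm\langle\phi'A'(\phi)s,s\rangle
 \ge\tfrac12\mu^2\|s\|^2
\]
for compactly supported $s$. Cutting off in $u$ extends this to the maximal domains, so $\Lambda_\phi$ is invertible. The same estimate shows that $\eth_Q$ is bounded below on sections supported near infinity. Since $Q$ commutes with functions of $u$, Rellich's lemma now implies that $\eth_Q$ is Fredholm.

Let $U=1/\ep\ge u_1+4$. Choose $\phi_1$ as above with $\phi_1(u)=u$ for $u\ge U-3$. Choose $\phi_0$ equal to $\phi_1$ for $u\le U-1$ and to $U$ for $u\ge U+1$. Let $\eth_U^+$ be obtained from $\eth_Q^+$ by replacing $A(u)$ with $A(\phi_0(u))$ for $u\ge U-3$.

We use the excision argument of the relative index theorem \cite{GL}. The operators $\eth_Q^+\oplus c_0\Lambda_{\phi_0}$ and $\eth_U^+\oplus c_0\Lambda_{\phi_1}$ differ by an exchange of ends, and their four summands agree for $U-3\le u\le U-1$. Performing the exchange by a $u$-dependent rotation in this region conjugates one into the other, up to a compactly supported bounded operator. Hence $\Ind\eth_Q^+=\Ind\eth_U^+$.

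The operator $\eth_U$ is the perturbed Dirac operator of a metric with cylindrical end $du^2+g_\ep$, whose characteristic integral is $I(\ep)+\CS(\ep)$. Without perturbation, the Atiyah--Patodi--Singer index is this integral minus $\frac12(\eta(A^0)+\dim\ker A^0)$. Changing the operator at infinity lowers the index by the spectral flow \cite{APS,MP}. Together with \eqref{sf}, this proves \eqref{exact}.

Finally, $\nabla^\ep$ is a Laurent polynomial in $\ep$, and therefore so is $\CS(\ep)$. So is $I(\ep)-I(\ep_0)$, which is the Chern--Simons integral between $\nabla^{\ep_0}+\theta$ and $\nabla^\ep+\theta$. The assertion for $\eta(\ep)$ follows from \eqref{exact}.
\end{proof}

\section{Riemannian foliations and holonomy tubes}\label{s3}

From now on we make the following assumption. It is the counterpart for non-compact leaves of the conditions on the metric and the perturbation in \cite[\S8]{Ro}.

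\begin{assumption}\label{A1}
The metric $h$ is holonomy invariant. The perturbation $Q$ is the leafwise smoothing operator of a smooth, compactly supported kernel $K_Q$ on the holonomy groupoid, and $K_Q(\gamma)c(f)=-c(\gamma_*f)K_Q(\gamma)$ for every arrow $\gamma$ and every $f\in N$ at its source. The choice $Q=0$ is allowed.
\end{assumption}

Locally $M$ is now a Riemannian submersion, and we take the $f_a$ to be lifted from the local base. Let $\nabla^N$ be the transverse Levi-Civita connection, $R^N$ its curvature, and $\nabla^{T\cF}$ the vertical connection. The local formulas of \cite[\S4]{BC} and \cite[\S10.2]{BGV} apply. They show that $\nabla^\ep$ is a polynomial in $\ep$ with constant term $\nabla^N\oplus\nabla^{T\cF}$, that $D_0$ is the leafwise Dirac operator, and that
\begin{equation}\label{D12}
 D_1=\sum_ac_a\nabla_a,\qquad D_2=\sum_{a<b}c_ac_b\Theta_{ab}.
\end{equation}
Here $\nabla_a$ is covariant differentiation along $f_a$, corrected by half the mean curvature, and $\Theta_{ab}$ is a constant multiple of Clifford multiplication by the vertical part of $[f_a,f_b]$. The operators $D_0$, $Q$ and $\Theta_{ab}$ anticommute with $c_0,c_1,\dots,c_q$.

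\begin{proposition}[Fredholm criterion]\label{criterion}
The operator $\eth_Q$ is Fredholm if and only if $P_0=D_0+Q$ satisfies
\begin{equation}\label{gap}
 \|P_0s\|\ge\mu\|s\|\qquad(s\in C^\infty(M;\cE))
\end{equation}
for some $\mu>0$.
\end{proposition}

\begin{proof}
Letting $\ep\to0$ in \eqref{UI} gives \eqref{gap}. For the converse we use, as in \cite{BC,Ko}, that $[D_1,P_0]=\sum c_a[\nabla_a,P_0]$ contains no transverse derivative. It is the sum of a first order leafwise operator and an operator with smooth, compactly supported kernel on the holonomy groupoid. The leafwise Lichnerowicz formula and Schur's test give $\|[D_1,P_0]s\|\le C(\|P_0s\|+\|s\|)$. If \eqref{gap} holds, then
\begin{equation}\label{square}
\begin{aligned}
 \|(P_0+\ep D_1)s\|^2&=\|P_0s\|^2+\ep^2\|D_1s\|^2+\ep\langle[D_1,P_0]s,s\rangle\\
 &\ge(1-C'\ep)\|P_0s\|^2 .
\end{aligned}
\end{equation}
As $D_2$ is bounded, \eqref{UI} follows with a smaller $\mu$.
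\end{proof}

The next lemma should be compared with \cite{LMP,DW} and \cite[\S8]{Ro}.

\begin{lemma}\label{interior}
The form $\hA(X,g)\Ch'(\cE)$ is smooth up to $\pa X$, and $\CS(\ep)\to0$.
\end{lemma}

\begin{proof}
The connection $dx\,\pa_x+\nabla^x+\theta$ is smooth up to $x=0$. This proves the first claim and shows that $\CS(\ep)\to\CS(0)$. The curvature of $\nabla^0+s\theta$ is $R_s=(\nabla^0)^2+s[\nabla^0,\theta]+s^2\theta^2$, and $[\nabla^0,\theta]=0$ because $\nabla^N$ is torsion-free. Thus $R_s$ preserves $\bbR\pa_u$, $N$ and $T\cF$, so $\tr(\theta R_s^k)=0$ for all $k$. Every term of the Chern--Simons form contains such a factor.
\end{proof}

For $m\in M$, let $(\hL,\hm)$ be the pointed holonomy cover of the leaf through $m$. Holonomy trivializes $N$ over $\hL$ as $\hL\times N_m\cong\hL\times\bbR^q$. For small $r$ independent of $m$, the normal exponential map
\[
 \Psi_m:\hL\times B_r\longrightarrow M
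\]
is a local diffeomorphism. We call it the \textbf{holonomy tube} of $m$. Horizontal geodesics of a Riemannian submersion are lifts of geodesics of the base. Therefore the pulled-back foliation consists of the fibres $\hL\times\{y\}$, the metric $h$ comes from a metric on $B_r$ for which the $y_a$ are normal coordinates, and the rays in $y$ are horizontal. All pulled-back data have bounded derivatives, uniformly in $m$.

\begin{lemma}\label{tube}
Each fibre of a holonomy tube is the holonomy cover of its image. In particular, $Q$ lifts to the fibres, with bounded propagation. If \eqref{gap} holds on $M$, it holds with the same $\mu$ for compactly supported sections on every fibre.
\end{lemma}

\begin{proof}
A fibre is complete and maps by a local isometry to a leaf, so it covers that leaf. Its loops have trivial holonomy. Conversely, suppose that a path in the fibre from $(z,y)$ to $(z',y)$ projects to a loop with trivial holonomy. The geodesics $s\mapsto\Psi_m(z,sy)$ and $s\mapsto\Psi_m(z',sy)$ have the same position and velocity at $s=1$, so they coincide. Parallel transport along them shows that $z$ and $z'$ lie over the same point and induce the same trivialization of $N$ there. The germ of an isometry is determined by its differential, so $z=z'$.

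Let $s$ be compactly supported on $\hL$. If the leaf at $y$ has no holonomy, $\Psi_m$ is injective on $\hL\times\{y\}$. It is then injective on the product of any compact subset of $\hL$ with a small enough neighborhood of $y$. Apply \eqref{gap} to $s(z)\beta(y')$ and let $\beta$ concentrate at $y$. This proves the inequality for $s$ on that fibre. Leaves without holonomy are dense \cite{EMT}, and for fixed $s$ the inequality is a closed condition on $y$.
\end{proof}

We complete the tube to a manifold $W_m=\hL\times\bbR^q$ as follows. Fix a radial function $0\le\beta\le1$, equal to $1$ on $B_{r/2}$ and supported in $B_{3r/4}$. Pull back the vertical metric, the horizontal distribution, the twisting connection and $Q$ by $y\mapsto\beta(y)y$, and give the base the metric $\beta h+(1-\beta)|dy|^2$. The result is a Riemannian submersion of bounded geometry that agrees with the tube over $B_{r/2}$.

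Assume henceforth that $\eth_Q$ is Fredholm. By Lemma~\ref{tube}, the computation \eqref{square} applies on $W_m$. After decreasing $\mu$ and $\ep_0$, we thus have \eqref{UI} on $M$ and on every $W_m$.

\section{Heat kernel estimates}\label{s4}

On $W_m$, use the frame $f_a$ that is parallel along rays, and trivialize $\cE$ along rays so that the $c_a$ are constant. Substitute $y=\ep v$. The metrics $g_\ep$ become uniformly equivalent to the product metric on $\hL\times\bbR^q_v$, and agree with it at $v=0$. Each coefficient of $D_\ep$ and $Q$ is a sum of terms $\ep^ja(\cdot,\ep v)$, with $j\ge0$ and $a$ bounded with all its derivatives. These operators therefore extend smoothly to $\ep=0$, the family $D_\ep$ is uniformly elliptic, and $j$ derivatives in $\ep$ cost at most a factor $\langle v\rangle^j$.

We use the Combes--Thomas method. Let $P=D_\ep+\chi Q$, with $\chi\in[0,1]$ constant, act on $W_m$, on $M$, or on a covering of $M$ to which $Q$ lifts. The Sobolev spaces $H^k$ are those of $g_\ep$, and all constants are uniform in $m$, $\ep$ and $\chi$.

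Let $w$ be a real function with $|dw|\le a$ and bounded higher derivatives. Since $Q$ has bounded propagation, $e^wPe^{-w}-P$ is bounded on every $H^k$. Its norm on $L^2$ is at most a number $C(a)$ that tends to $0$ with $a$. Suppose that $\lambda$ stays at a fixed distance, greater than $C(a)$, from the spectrum. A Neumann series and elliptic regularity then bound $(\lambda-P)^{-1}:e^{-w}H^k\to e^{-w}H^{k+1}$ by a polynomial in $|\lambda|$.

For $\tau>0$, $n\in\mathbb Z$ and large $b$, we have
\begin{equation}\label{contour}
 e^{-\tau P^2}=\frac1{2\pi i}\int_{\mathcal C}e^{-\tau\lambda^2}(\lambda+ib)^n(\lambda-P)^{-1}\,d\lambda\;(P+ib)^{-n},
\end{equation}
where $\mathcal C$ bounds the strip $|\operatorname{Im}\lambda|\le b/2$. If $\chi=1$ and \eqref{UI} holds, we may instead let $\mathcal C$ bound the half-strips $|\operatorname{Re}\lambda|\ge\mu/2$, $|\operatorname{Im}\lambda|\le\mu/4$. Taking $n$ large and positive, or large and negative, gives the first two of the following facts.
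\begin{itemize}
\item[(E1)] For every $k$, the operator $e^{-\tau P^2}:e^{-w}H^{-k}\to e^{-w}H^k$ is bounded, locally uniformly in $\tau>0$. If $\chi=1$, \eqref{UI} holds and $a$ is small, its norm is $O(e^{-\mu^2\tau/8})$ for $\tau\ge1$.
\item[(E2)] For $0\le\tau\le2$, the operator $e^{-\tau P^2}$ is uniformly bounded between these weighted spaces, with a fixed loss of derivatives.
\item[(E3)] On $W_m$, both statements hold for every $\ep$-derivative of $e^{-\tau P^2}$, with the loss of a power of $\langle v\rangle$ in the weight.
\end{itemize}
For (E3), differentiate \eqref{contour} using $\pa_\ep(\lambda-P)^{-1}=(\lambda-P)^{-1}(\pa_\ep P)(\lambda-P)^{-1}$. The powers of $\langle v\rangle$ are absorbed by the weights $w=j\log\langle v/l\rangle$, whose gradients are small when $l$ is large.

Define, on $W_m$ and with kernels taken relative to the volume of $g_\ep$,
\[
 k_m(t,\ep)=\str\bigl(c_0\,\Xi(\bbD_t)\bigr)(\hm,\hm),\qquad
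 \eta_m(\ep)=\frac1{\sqrt\pi}\int_0^\infty k_m(t,\ep)\,dt .
\]

\begin{lemma}\label{smooth}
There is $a>0$ such that $|\pa_\ep^jk_m(t,\ep)|\le C_je^{-at}$ for all $j\ge0$, $t>0$, $\ep\in[0,\ep_0]$ and $m\in M$.
\end{lemma}

\begin{proof}
The delta section at $\hm$ belongs to all weighted spaces of sufficiently negative order. For $t\ge2$, we have $\Xi(\bbD_t)=\frac1{2\sqrt t}P_\ep e^{-tP_\ep^2}$, and (E1) and (E3) apply. For $1\le t\le2$, one of the two heat operators in $\Xi$ is taken at a time at least $\frac12$, and (E2) controls the other.

For $t\le1$, the perturbation is absent. Take a Hadamard parametrix of high order for $D_\ep^2$ with pole at $\hm$, cut off to a ball of fixed radius. It is smooth in $\ep$. Its error and any prescribed number of $\ep$-derivatives of that error are compactly supported and $O(t^n)$ in $H^n$, with $n$ as large as we wish. By Duhamel's formula, (E2) and (E3), the small time expansion of $k_m$ is uniform and can be differentiated in $\ep$. By \eqref{BF}, the coefficients of the negative powers of $t$ vanish for every $\ep$. Hence so do their $\ep$-derivatives.
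\end{proof}

By Lemma~\ref{tube}, the tubes of nearby points can be identified so that their data vary smoothly. Thus $\eta_m(\ep)$ is continuous in $m$. The same integral on $M$, or on a covering, defines the \textbf{eta density} of that manifold.

\begin{lemma}\label{local}
Let $\tM$ be a covering of $M$, possibly $M$ itself, to which the tubes lift and on which \eqref{UI} holds. Suppose that $1\le R\le r/(2\ep)$ and that the lift of $\Psi_m$ is injective on $B(\hm,R)\times B_{\ep R}$. Then $\eta_m(\ep)$ differs from the eta density of $\tM$ at the image of $\hm$ by at most $Ce^{-aR}$, where $C,a>0$ are independent of $m$, $\ep$ and $R$.
\end{lemma}

\begin{proof}
Both densities are bounded, so we may suppose that $R$ is large. The tube identifies the $g_\ep$-balls of radius $R'=R/C$ about the two base points. For $t\le1$, finite propagation speed \cite{CGT} bounds the difference of the integrands by $Ce^{-R^2/Ct}$.

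For $t\ge1$, call the two operators $P$ and $P'$. Let $\zeta$ be a cut-off function equal to $1$ on the ball of radius $R'/4$ and supported in the ball of radius $R'/2$. Then
\[
 \zeta(\lambda-P)^{-1}-(\lambda-P')^{-1}\zeta=(\lambda-P')^{-1}[\zeta,P](\lambda-P)^{-1},
\]
and $[\zeta,P]$ is supported at distance at least $R'/5$ from the base point. Apply this identity to each resolvent in \eqref{contour}, taking for $w$ a small multiple of the smoothed distance to the base point. The bounds used for $t\ge1$ in Lemma~\ref{smooth} then acquire a factor $e^{-aR}$.
\end{proof}

\section{An index theorem for Riemannian foliations}\label{s5}

On a holonomy tube, let $\nabla'$ be the connection in \eqref{D12} minus the spin connection of the base, so that it commutes with the $c_a$. Let $(f^a)$ be the dual coframe and put $\Theta=\sum_{a<b}f^af^b\Theta_{ab}$. The perturbed Bismut superconnection is
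\[
 \bbB_t=\sqrt t\,(D_0+\chi(t)Q)+\nabla'+\frac{\Theta}{\sqrt t}.
\]
Its heat operator is defined on $\hL$ by a finite Duhamel series. If $\alpha=\sum f^I\alpha_I$, where the endomorphisms $\alpha_I$ supercommute with $c_1,\dots,c_q$, put
\[
 \str_N\alpha=(4\pi)^{-q/2}\str(c_0c_1\cdots c_q\,\alpha_{1\cdots q}).
\]
This depends neither on the frame nor on an orientation of $N$.

\begin{definition}\label{terms}
Write $\mathcal A={\det}^{1/2}\bigl(\frac{R^N/2}{\sinh(R^N/2)}\bigr)$. The \textbf{eta form term} is
\[
 \int_{M/\cF}\hA(N,h)\,\widehat\eta(P_0)=\frac1{2\sqrt\pi}\int_M\int_0^\infty
 \str_N\bigl(\mathcal A\;\Xi(\bbB_t)(\hm,\hm)\bigr)\,dt\,d\vol_{g_1}(m).
\]
The \textbf{unwrapped eta invariant} and the \textbf{rho invariant} are
\[
 \widetilde\eta(\ep)=\int_M\eta_m(\ep)\,d\vol_{g_\ep}(m),\qquad
 \rho=\lim_{\ep\to0}\bigl(\widetilde\eta(\ep)-\eta(\ep)\bigr).
\]
\end{definition}

For a fibration with compact fibres, the first expression is the integral over the base of the $\hA$-form times the eta form of \cite{BC,MP}. Indeed, under the fibrewise trace $\Xi(\bbB_t)$ may be replaced by $\dot\bbB_te^{-\bbB_t^2}$, and the usual powers of $2\pi i$ are contained in $\str_N$.

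\begin{theorem}\label{main}
Suppose that Assumption~\ref{A1} holds and that $\eth_Q$ is Fredholm, or equivalently that \eqref{gap} holds. Then the integrals and the limit in Definition~\ref{terms} converge, and
\[
 \Ind(\eth_Q^+)=\int_X\hA(X,g)\Ch'(\cE)-\int_{M/\cF}\hA(N,h)\,\widehat\eta(P_0)+\frac\rho2 .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{general} and Lemma~\ref{interior}, $\eta(\ep)$ has a limit and
\[
 \Ind(\eth_Q^+)=\int_X\hA(X,g)\Ch'(\cE)-\frac12\lim_{\ep\to0}\eta(\ep).
\]
It remains to compute the limit of $\widetilde\eta(\ep)$, which is done in the next theorem.
\end{proof}

\begin{theorem}[Adiabatic limit]\label{adiabatic}
Under the same hypotheses, the eta form term converges absolutely, and
\[
 \widetilde\eta(\ep)=2\int_{M/\cF}\hA(N,h)\,\widehat\eta(P_0)+O(\ep).
\]
\end{theorem}

\begin{proof}
We will show that, for each $t>0$,
\begin{equation}\label{claim}
 k_m(t,\ep)=\ep^q\str_N\bigl(\mathcal A\;\Xi(\bbB_t)(\hm,\hm)\bigr)+O(\ep^{q+1}).
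\end{equation}
By Lemma~\ref{smooth} and Taylor's formula, the coefficient of $\ep^q$ is then $O(e^{-at})$ and the remainder is $O(\ep^{q+1}e^{-at})$, uniformly in $m$ and $t$. Since $d\vol_{g_\ep}=\ep^{-q}d\vol_{g_1}$, the theorem follows.

To prove \eqref{claim}, we apply Getzler's filtration \cite{Ge} to Taylor series in $\ep$, in the spirit of \cite{DLM}. Every operator on $W_m$ is uniquely a sum $\sum c_IT_I$, where $I\subset\{1,\dots,q\}$ and the $T_I$ supercommute with $c_1,\dots,c_q$. Because $\cE$ is graded, this holds for both parities of $q$. The largest $|I|$ that occurs is the \emph{Clifford degree}.

Call a series $\sum\ep^jT_j$ \emph{admissible} if each $T_j$ has Clifford degree at most $j$. Its \emph{symbol} is the sum over $j$ of the degree $j$ part of $T_j$, with each $c_a$ replaced by $f^a$. The symbol is multiplicative. An admissible series with zero symbol is \emph{negligible}. The supercommutator of $c_a$ with an admissible series is negligible, since it lowers the Clifford degree.

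\smallskip\noindent\emph{Step 1: the heat operator.}
Fix $t$, and write $\Pv=D_0+\chi(t)Q$ and $P=\Pv+\ep D_1+\ep^2D_2$. In the radial frame, the spin connection of the base vanishes at $y=0$ and its linear term is given by $R^N$; see \cite[\S4.3]{BGV}. Hence $\ep\nabla_a$ is admissible, with symbol $\pa_{v_a}+\frac14\sum_bR^N_{ab}v_b$. The remaining part of $\nabla_a$, which includes vertical derivatives, has Clifford degree zero and becomes negligible on multiplication by $\ep$.

The Lichnerowicz formula on the base, applied with twisting connection $\nabla'$, now shows that $\ep^2D_1^2$ is admissible with symbol
\[
 \mathcal H+(\nabla')^2,\qquad \mathcal H=-\sum_a\Bigl(\pa_{v_a}+\frac14\sum_bR^N_{ab}v_b\Bigr)^2 .
\]
Moreover,
\begin{align}
 \ep[D_1,\Pv]&=\sum_a\ep c_a[\nabla_a,\Pv],\notag\\
 \ep^3[D_1,D_2]&=\sum_a\ep^3c_a[\nabla_a,D_2]+\sum_a\ep^2[c_a,D_2]\,\ep\nabla_a .\label{cross}
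\end{align}
The last sum is negligible. The other terms of $P^2$ involve only $\Pv$ and $\ep^2D_2$, which are admissible. Thus $P^2$ is admissible with symbol $\mathcal H+\bbB^2$, where $\bbB=\Pv+\nabla'+\Theta$ and $\bbB^2$ is evaluated at $y=0$. The two summands commute.

The constant term of $P^2$ is $\Pv^2|_{y=0}-\sum\pa_{v_a}^2$, which has Clifford degree zero. By (E1)--(E3), each Taylor coefficient of $e^{-\tau P^2}$ is a finite sum of Duhamel integrals formed from the heat operator of this constant term and the other coefficients of $P^2$. It follows that $e^{-\tau P^2}$ is admissible, with symbol $e^{-\tau\mathcal H}e^{-\tau\bbB^2}$.

\smallskip\noindent\emph{Step 2: the derivative.}
The operator $\dot\bbD_t=\frac1{2\sqrt t}P+\sqrt t\,\dot\chi Q$ is not admissible, because of the term $\ep D_1$. We remove this term by a form of the conjugation used in \cite{BF,BC}. Put $J=\frac12\sum v_ac_a$. Then
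\[
 \int_0^1e^{-stP^2}[P^2,J]e^{-(1-s)tP^2}\,ds=-\frac1t[e^{-tP^2},J].
\]
The kernel of the right side vanishes at $(\hm,\hm)$, since $J=0$ at $v=0$. In computing $k_m$, we may therefore add $\frac1{2\sqrt t}[P^2,J]$ to $\dot\bbD_t$.

Write $[P^2,J]=\frac12\sum([P^2,v_a]c_a+v_a[P^2,c_a])$. The terms $v_a[P^2,c_a]$ are negligible. Only two terms of $P^2$ fail to commute with $v_a$, namely $\ep^2D_1^2$ and the last sum in \eqref{cross}. In normal coordinates, $f_b(y_a)=\delta_{ab}+O(|y|^2)$ and $\Delta y_a=O(|y|)$. Hence
\[
 [P^2,v_a]=-2\ep\nabla_a+\ep^2[c_a,D_2]+\ep^2E_a+\ep^4E_a',
\]
where $E_a$ is admissible and $E_a'$ has Clifford degree at most one. The last two terms remain negligible after multiplication by $c_a$.

For $b\ne d$, the Clifford relations give $\sum_a[c_a,c_bc_d\Theta_{bd}]c_a=-4c_bc_d\Theta_{bd}$. Also $[\ep\nabla_a,c_a]$ is negligible. We conclude that
\[
 [P^2,J]=-\ep D_1-2\ep^2D_2+\text{a negligible series}.
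\]
Thus $P+[P^2,J]$ is admissible, with symbol $\Pv-\Theta$.

\smallskip\noindent\emph{Step 3: the supertrace.}
By Steps 1 and 2, $\Xi(\bbD_t)$ has the same kernel at $(\hm,\hm)$ as an admissible operator with symbol
\[
 e^{-t\mathcal H}\int_0^1e^{-st\bbB^2}\Bigl(\frac{\Pv-\Theta}{2\sqrt t}+\sqrt t\,\dot\chi Q\Bigr)e^{-(1-s)t\bbB^2}\,ds .
\]
Let $T$ be an endomorphism that supercommutes with $c_1,\dots,c_q$. If $a\notin I$, then $c_0c_IT$ is a supercommutator with $c_a$ and has supertrace zero. Hence $k_m(t,\ep)=O(\ep^q)$, and the coefficient of $\ep^q$ is given by the top degree part of the symbol.

By Mehler's formula \cite[\S4.2]{BGV},
\[
 e^{-t\mathcal H}(0,0)=(4\pi t)^{-q/2}{\det}^{1/2}\Bigl(\frac{tR^N/2}{\sinh(tR^N/2)}\Bigr).
\]
The substitution $f^a\mapsto t^{-1/2}f^a$ turns $tR^N$ into $R^N$, $t\bbB^2$ into $\bbB_t^2$, and the middle factor of the integrand into $\dot\bbB_t$. It multiplies top degree forms by $t^{-q/2}$, which accounts for the power of $t$ in Mehler's formula. This proves \eqref{claim}.
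\end{proof}

\begin{remark}
The manifold $M$ need not bound. For any closed odd dimensional $M$ satisfying Assumption~\ref{A1} and \eqref{gap}, the index theorem on a cylinder shows that $\eta(\ep)$ converges, because $\nabla^\ep$ does. Thus
\[
 \lim_{\ep\to0}\eta(\ep)=2\int_{M/\cF}\hA(N,h)\,\widehat\eta(P_0)-\rho .
\]
\end{remark}

\section{The rho invariant}\label{s6}

We first identify $\rho$ for the Riemannian foliations covered by the calculus of \cite{Ro}. The group below may be infinite, and the fibres may be non-compact or disconnected.

\begin{assumption}\label{A2}
There are a Galois covering $\tM\to M$ with group $\Gamma$, an effective isometric action of $\Gamma$ on a closed connected Riemannian manifold $Y$, and an equivariant fibration $\Phi:\tM\to Y$. The lifted leaves are the components of the fibres of $\Phi$, and the lift of $h$ is pulled back from $Y$.
\end{assumption}

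An isometry of $Y$ that is the identity on an open set is the identity. The components of the fibres are therefore the holonomy covers of the leaves. By Lemma~\ref{tube} and \eqref{square}, we may assume that \eqref{UI} also holds on $\tM$. Let $\eta_\Gamma(\ep)$ be the integral of the eta density of $\tM$ over a fundamental domain. For $Q=0$, it is the $L^2$ eta invariant of Cheeger and Gromov \cite{CG}.

\begin{proposition}\label{CG}
Under the hypotheses of Theorem~\ref{main} and Assumption~\ref{A2}, we have $\rho=\eta_\Gamma(\ep)-\eta(\ep)$ for all small $\ep$. This difference is constant along any smooth deformation of the data for which the operators on $M$ and $\tM$ remain invertible. If only $Q$ varies, invertibility on $\tM$ suffices for $\eta_\Gamma(\ep)$ to be constant.
\end{proposition}

\begin{proof}
For a deformation with parameter $s$, the trace property gives
\[
 \pa_s\Str(c_0\,\pa_t\bbD\,e^{-\bbD^2})=\pa_t\Str(c_0\,\pa_s\bbD\,e^{-\bbD^2}),
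\]
both on $M$ and for the $\Gamma$-trace on $\tM$. Integrate in $t$. Invertibility removes the boundary terms at infinity. As $t\to0$, the two boundary terms differ by $O(t^\infty)$, by finite propagation speed. Each vanishes separately if only $Q$ varies, since $\chi=0$ near $t=0$. This proves the invariance statements. In particular $\eta_\Gamma(\ep)-\eta(\ep)$ is independent of $\ep\le\ep_0$.

If $r$ is less than the injectivity radius of $Y$, the tubes lift injectively to $\tM$. Lemma~\ref{local} with $R=r/(2\ep)$ then shows that $\widetilde\eta(\ep)-\eta_\Gamma(\ep)\to0$.
\end{proof}

\begin{remark}
For finite $\Gamma$, we have $\eta_\Gamma=\eta(\tM)/|\Gamma|$ and $\int_{M/\cF}=|\Gamma|^{-1}\int_Y$, so we recover the formula of \cite[Theorem~8.4]{Ro}. There are three differences of convention. First, the action on $Y$ need not be effective in \cite{Ro}. Our proof applies unchanged with the fibres of $\Phi$, on which invertibility is assumed there, in place of the holonomy covers. Second, $h$ and $\kappa$ may depend on $x$. Freezing them at $x=0$ changes $\eth$ by $O(x)$ and preserves the boundary value of the connection, so it affects neither the index nor the interior integral. Third, the perturbation there includes a Schwartz cut-off in the variables dual to $u$ and $N$. Dilating this cut-off gives a path of Fredholm operators $H^1\to L^2$ that converges to $\eth_Q$ modulo compact operators.
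\end{remark}

\begin{theorem}\label{vanish}
Under the hypotheses of Theorem~\ref{main}, we have $\rho=0$ in each of the following cases.
\begin{itemize}
\item[(i)] There are $\delta_n\to0$ and $R_n$ with $R_n/\log(1/\delta_n)\to\infty$ such that every $\Psi_m$ is injective on $B(\hm,R_n)\times B_{\delta_n}$.
\item[(ii)] Assumption~\ref{A2} holds, and the closure $K$ of $\Gamma$ in the isometry group of $Y$ acts freely on $Y$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (i), apply Lemma~\ref{local} on $M$ with $\ep_n=\delta_n/R_n$. It gives
\[
 |\widetilde\eta(\ep_n)-\eta(\ep_n)|\le C(R_n/\delta_n)^qe^{-aR_n}\longrightarrow0 .
\]

In case (ii), we approximate the $\Gamma$-trace by normalized finite dimensional traces, as in the approximation theorems surveyed in \cite{Lu}. A nilpotence argument will show that the approximation is exact.

The quotient $B=Y/K$ is a closed connected manifold, and $\Phi$ induces a map $\pi:M\to B$ that is constant along the leaves. Let $V\to B$ be a Hermitian bundle. We twist $\cE$ and $Q$ by $\pi^*V$, using any unitary connection induced by a $K$-invariant connection on the pull-back of $V$ to $Y$. The leafwise operator does not depend on this connection. It satisfies \eqref{gap} with the same constant, because $V$ is a summand of a trivial bundle and $P_0$ commutes with functions on $B$.

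Let $\rho(V)$ be the twisted difference $\eta_\Gamma(\ep)-\eta(\ep)$ for small $\ep$. The connections just described form an affine space, so Proposition~\ref{CG} shows that $\rho(V)$ does not depend on the choice. It is additive in $V$. We obtain a homomorphism $K^0(B)\to\bbR$ whose value on the trivial line bundle is $\rho$.

Let $U$ be the sum of the trivial representation and a faithful unitary representation of $K$. Its dimension $d$ and character $\chi_U$ satisfy $|\chi_U(\gamma)|<d$ for $\gamma\ne1$. Put $V=Y\times_KU$. The class $\nu=[V]-d$ is nilpotent in $K^0(B)$, so
\[
 p(n)=d^{-n}\rho(V^{\otimes n})=\sum_j\binom nj d^{-j}\rho(\nu^j)
\]
is a polynomial in $n$, with $p(0)=\rho$. It suffices to prove that $p(n)\to0$ as $n\to\infty$.

To compute $p(n)$, use the flat connection on $\pi^*V^{\otimes n}=\tM\times_\Gamma U^{\otimes n}$. On $\tM$, the twisted operators are sums of $d^n$ copies of the original ones. The constant $C'$ in \eqref{square} comes from \eqref{gap}, pointwise bounds and Schur's test, so it is independent of $n$. We can therefore fix one $\ep$ and one spectral gap that work for all $n$.

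Let $k_\gamma(t)$ be the integral over a fundamental domain of the supertrace of $c_0\Xi(\bbD_t)$ on $\tM$, evaluated on the graph of $\gamma$. Unfolding the twisted kernel on $M$ gives
\[
 p(n)=-\frac1{\sqrt\pi}\int_0^\infty\sum_{\gamma\ne1}\Bigl(\frac{\chi_U(\gamma)}d\Bigr)^nk_\gamma(t)\,dt .
\]
The sum $\sum_{\gamma\ne1}|k_\gamma(t)|$ is bounded on each interval $(0,t_0]$. For $t\le1$ this follows from finite propagation speed. For $1\le t\le t_0$ it follows from (E1) and (E2), with weights of gradient larger than the exponential growth rate of $\tM$. Thus the integrand tends to zero for every $t$, boundedly on bounded intervals.

The same estimate shows that $d^{-n}\Tr e^{-2P_\ep^2}$ is bounded for the twisted operators on $M$. Together with the uniform gap, this bounds the integrand by $Ce^{-at}$ for $t\ge3$, independently of $n$. By dominated convergence, $p(n)\to0$. Hence $p$ vanishes identically, and $\rho=0$.
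\end{proof}

\section{Applications and an example}\label{s7}

Suppose that $X$ is spin, that $\cE$ is its spinor bundle, and that the leaves have positive scalar curvature. Since $\nabla^N$ is flat along the leaves, the leafwise Lichnerowicz formula gives \eqref{gap} with $Q=0$. Theorem~\ref{main} therefore computes the index of the Dirac operator for every Riemannian foliation with such leaves. Here are some cases in which the formula has only two terms.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main},
\[
 \Ind(\eth_Q^+)=\int_X\hA(X,g)\Ch'(\cE)-\int_{M/\cF}\hA(N,h)\,\widehat\eta(P_0)
\]
in each of the following cases.
\begin{itemize}
\item[(a)] The foliation is transversally oriented of codimension one.
\item[(b)] It is a Lie foliation modelled on a compact connected group, and $h$ comes from a left invariant metric.
\item[(c)] Assumption~\ref{A2} holds with $\Gamma$ torsion-free, and the Baum--Connes map for the maximal $C^*$-algebra of $\Gamma$ is bijective. Moreover $\eth$ is the spin Dirac operator, $Q=0$, and the leaves have positive scalar curvature.
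\end{itemize}
\end{corollary}

\begin{proof}
In case (a), $h=\omega^2$ for a closed, nowhere vanishing one-form $\omega$. Its group of periods $\Pi$ contains some $\lambda\ne0$. A primitive of $\omega$ gives Assumption~\ref{A2} with $Y=\bbR/\lambda\mathbb Z$ and $\Gamma=\Pi/\lambda\mathbb Z$. In case (b), the developing map gives Assumption~\ref{A2} with $Y$ the model group. In both cases $\Gamma$ acts by translations, so Theorem~\ref{vanish}(ii) applies.

In case (c), the scalar curvature of $g_\ep$ converges to that of the leaves and is thus positive for small $\ep$. For groups as in (c), Piazza and Schick \cite[\S1.2]{PS} proved that the Cheeger--Gromov invariant of the Dirac operator of a closed spin manifold of positive scalar curvature vanishes. We conclude by Proposition~\ref{CG}.
\end{proof}

We end by showing that invertibility on $M$ cannot be weakened to invertibility on the holonomy covers, and that $\rho$ cannot be omitted even when $\Gamma$ is free. The mechanism is the one behind the ghost projections on warped cones found by Dru\c tu and Nowak \cite{DN}.

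\begin{proposition}\label{example}
There are a six dimensional $X$ and a perturbation $Q$ satisfying Assumptions~\ref{A1} and \ref{A2}, with $\Gamma$ a free group, such that:
\begin{itemize}
\item[(i)] $D_0+sQ$ is uniformly invertible on all holonomy covers for $0\le s\le1$;
\item[(ii)] for $0\le s\le1$, the operator $\eth_{sQ}$ is Fredholm if and only if $s\ne\frac12$;
\item[(iii)] the eta form terms at $s=0$ and $s=1$ are equal, but $\Ind(\eth_Q^+)=\Ind(\eth^+)+1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Gamma\subset\SO(3)$ be the free group generated by the rotations $\gamma_1,\gamma_2,\gamma_3$ of angle $\arccos(-3/5)$ about the coordinate axes. Put $T=\frac16\sum(\gamma_i+\gamma_i^{-1})$. By Lubotzky, Phillips and Sarnak \cite{LPS}, $T$ has norm at most $\sqrt5/3<1$ in every non-trivial irreducible representation $V_\ell$, $\ell\ge1$, of $\SO(3)$. By Kesten \cite{Ke}, the same bound holds on $\ell^2(\Gamma)$.

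Let $X_0$ be the boundary connected sum of three copies of $S^1\times B^3$, with a spin structure and spinor bundle $S$. Give $Z=\pa X_0$, a connected sum of copies of $S^1\times S^2$, a metric of positive scalar curvature. Both manifolds have fundamental group $\Gamma$. Set
\[
 X=(\widetilde X_0\times S^2)/\Gamma,\qquad \cE=S\,\widehat\otimes\,\Lambda^{0,*}T^*S^2 .
\]
We foliate $M=(\widetilde Z\times S^2)/\Gamma$ by the images of the slices $\widetilde Z\times\{y\}$ and let $h$ be the round metric. All holonomy covers are copies of $\widetilde Z$.

Let $A_Z$ be the Dirac operator of $Z$ on $S^+$. By the Lichnerowicz formula, its twists by all unitary representations $V$ of $\Gamma$ have a common lower bound $\mu>0$. Choose a unit eigenspinor $\varphi$ with eigenvalue $\lambda>0$, and a compactly supported smooth spinor $\widetilde\varphi$ on $\widetilde Z$ whose translates sum to the lift of $\varphi$. Define
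\[
 F_V:V\to L^2(Z;S^+\otimes V),\qquad F_V\xi=\sum_\gamma\gamma\widetilde\varphi\otimes\gamma\xi .
\]
The norms of these maps have a bound $C$ independent of $V$, since $F_V^*F_V$ is the image of a fixed element of the group ring.

The operators $b_V=-2\lambda F_VT^nF_V^*$ are all induced by a single $\Gamma$-invariant smoothing operator $b$ of bounded propagation on $\widetilde Z$. Choose $n$ so that $2\lambda C^2(\sqrt5/3)^n<\mu/2$. Then $A_Z+sb_V$ is bounded below by $\mu/2$ for $0\le s\le1$, both for $V=\ell^2(\Gamma)$ and for $V=V_\ell$ with $\ell\ge1$. For the trivial representation $V_0$, the operator $b_{V_0}$ is $-2\lambda$ times the projection onto $\varphi$. Exactly one eigenvalue, namely $(1-2s)\lambda$, crosses zero in that case.

Let $Q_Z$ be the odd operator anticommuting with $c_0$ such that $c_0Q_Z=b$ on $S^+$, and put $Q=Q_Z\,\widehat\otimes\,1$. The estimate for $\ell^2(\Gamma)$ gives (i). The space $L^2(S^2;\Lambda^{0,*})$ contains $V_0$ once, as the constant functions, and each other $V_\ell$ twice. Decomposing $L^2(M;\cE)$ accordingly and applying Proposition~\ref{criterion} gives (ii).

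The Dolbeault operator of $S^2$ annihilates the constants and anticommutes with $D_0+sQ$. Hence the spectral flow of $c_0(D_\ep+sQ)|_{\cE^+}$ from $s=0$ to $s=1$ comes only from $V_0$ and equals $-1$. By \eqref{sf} and \eqref{exact}, the index increases by $1$. On the other hand, (i) and Proposition~\ref{CG} show that $\eta_\Gamma(\ep)$ is independent of $s$. At $s=0$ and $s=1$, its limit is twice the eta form term, by Theorem~\ref{adiabatic} and Proposition~\ref{CG}. This proves (iii) and shows that $\rho$ increases by $2$.
\end{proof}

\end{document}
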